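\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rems}[theorem]{Remarks}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title[Multiplicative functions and nilsequences]
{A short proof of Matthiesen's theorem on\\
multiplicative functions and nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

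\begin{abstract}
We give a short proof of Matthiesen's theorem that the multiplicative
functions of a general class, containing unbounded and sparse examples, are
orthogonal to polynomial nilsequences after a $W$-trick. Sorting prime
factors into three ranges turns such a function into a triple convolution,
up to a small error. This one decomposition gives both the $W$-trick, by
Plancherel's theorem, and the minor arc estimate, by Cauchy--Schwarz.
No result on primes in progressions or along nilsequences is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Daboussi (see \cite{DD}), a multiplicative function bounded
by $1$ has mean value zero when twisted by $e(\theta n)=e^{2\pi i\theta n}$
with $\theta$ irrational. Montgomery and Vaughan \cite{MV} made this
quantitative. Nilsequences were admitted in place of $e(\theta n)$ by Green
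and Tao \cite{GTmob} for the M\"obius function, by Frantzikinakis and Host
\cite{FH} for bounded multiplicative functions, and by Matthiesen \cite{M}
for the following classes.

\begin{definition}
For $H\geq1$, the class $\mathcal M_H$ consists of the multiplicative
functions $f$ such that $|f(p^k)|\leq H^k$ at all prime powers and, for some
$\alpha=\alpha_f\in(0,1]$ and all large $x$,
\[
\sum_{p\leq x}|f(p)|\log p\geq\alpha x .
\]
\end{definition}

Fix a function $w$ with $\log\log x/\log\log\log x<w(x)\leq\log\log x$, and put
\[
W(x)=\prod_{p\leq w(x)}p,\qquad
S_f(x;Q,A)=\frac Qx\sum_{\substack{n\leq x\\ n\equiv A\ (Q)}}f(n),\qquad
f^{(t)}(n)=f(n)n^{-it}.
\]

\begin{definition}\label{d:F}
A function $f\in\mathcal M_H$ lies in $\mathcal F_{H,n^{it}}$ if for each
$C>0$ there are $\varphi_C(x)=o(1)$ and real numbers $t=t_x$,
$|t|\leq2\log x$, such that
\begin{equation}\label{eq:stable}
S_{f^{(t)}}(x';Q,A)-S_{f^{(t)}}(x;Q,A)\ll
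\frac{\varphi_C(x)}{\log x}\frac Q{\phi(Q)}
\prod_{p\leq x,\ p\nmid Q}\Big(1+\frac{|f(p)|}p\Big)
\end{equation}
for $x(\log x)^{-C}<x'<x$, all multiples $Q<(\log x)^C$ of $W(x)$ and all
$A$ coprime to $Q$. It lies in $\mathcal F_H$ if one can take $t=0$.
\end{definition}

\subsection*{Aim}
The main result of \cite{M}, Theorem 6.1 there, concerns a suitable multiple
$\W\leq(\log N)^{O(1)}$ of $W(N)$. It bounds the correlation of $f(\W n+A)$,
less its expected value, with an arbitrary nilsequence. The bound is relative
to the natural size of the mean of $|f|$, which may be a positive or a
negative power of $\log N$.

We reprove this as Theorem \ref{t:main}, including the construction of $\W$,
without using any result of \cite{M}. The argument applies to all of
$\mathcal M_H$. For a nilmanifold of complexity $M_0$ it replaces the error
term $M_0^{O(1)}(\log\log N)^{-c}$ by $M_0/\log N$. It also shows how the
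twist $t$ should be chosen, a point on which \cite{M} needs a qualification;
see Remarks \ref{r:main}.

\subsection*{Strategy and related work}
The proof in \cite{M} writes $f$ as an $H$-fold convolution and applies the
hyperbola method. It then uses the Montgomery--Vaughan method to reach sums
over primes. These require a quantitative form of the orthogonality of the
von Mangoldt function to nilsequences, which rests in turn on the main theorem
of \cite{GTmob}. The $W$-trick comes from the pretentious large sieve. The
later papers of He and Wang \cite{HW} and of Matthiesen and Wang \cite{MW}, on
other classes of functions, also pass through sums over primes.

None of these steps occurs below. Apart from textbook estimates, we quote only
Shiu's upper bound \cite{Shiu} and the equidistribution theory of polynomial
orbits \cite{GTorb}. Both are inputs to \cite{M} as well.

The individual ideas have precedents. Restricting to integers with prime
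factors in prescribed ranges is a device of Matom\"aki and Radziwi\l\l\
\cite{MR}. It is combined with nilsequences, for $\mu$ and the divisor
functions, by Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}. Granville,
Harper and Soundararajan \cite{GHS} prove Hal\'asz's theorem by means of a
triple convolution, and Lemma \ref{l:exc} is a crude form of the repulsion of
characters found in \cite{BGS,GHS}. Absorbing exceptional conductors into the
modulus is Matthiesen's idea. Our use of the factorisation theorem, and the
type II argument of Section \ref{s:products}, follow \cite{GTmob}. The
appendix uses the small entropy of nilsequences, observed by Frantzikinakis
\cite{F}; see also \cite{Alt,BG}. Our contribution is an arrangement in which
a single decomposition does all the arithmetic work.

\subsection*{Notation}
Throughout,
\[
L=\log N,\qquad \ell=\log L,\qquad R=e^{\ell^2},\qquad
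W_0=\prod_{p\leq2\ell}p=L^{2+o(1)} .
\]
Thus $R=N^{o(1)}$ exceeds every fixed power of $L$, while $W(N)\mid W_0$ and
$\log w(N)\sim\log\ell$. A modulus is \emph{admissible} if it is a multiple of
$W_0$ of size $L^{O(1)}$.

\subsection*{Convention}
We assume that $N$ is large in terms of $f$ and all fixed parameters. Implied
constants may depend on $H$, $\alpha$ and the parameters $d$, $m$, $D$ below,
unless stated otherwise.

\section{Outline of the ideas}

Cauchy--Schwarz applied to $f\in\mathcal M_H$ loses a power of $L$. This is
harmless in a bilinear sum whose two variables exceed every power of $L$,
because such a sum against a well equidistributed nilsequence saves as many
powers of $L$ as we please. So we only need most integers, weighted by $|f|$,
to split into two large factors.

Write $n=n_0n_1n_2$, where the three factors collect the primes below
$N^{1/\ell^2}$, those between $N^{1/\ell^2}$ and $N^{1/\ell}$, and the larger
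ones. The factors are coprime, so $f(n)=f(n_0)f(n_1)f(n_2)$. Shiu's bound
removes the integers with $n_1=1$ or $n_2=1$, and what remains is the required
bilinear sum.

The same factors control $f$ in short progressions. The variables $n_1$ and
$n_2$ have density at most $\ell^{O(1)}/L$ and are estimated in mean square.
The variable $n_0$ gives an Euler product, which is small except at boundedly
many characters and near one frequency $t_0$. After the conductors have been
put into $\W$, the function $f$ therefore looks like a constant multiple of
$n^{it_0}$ on each reduced class modulo $\W$.

\section{A Dirichlet decomposition by size of prime factors}

Only the values of $f$ at integers $n\leq N^2$ coprime to $W_0$ matter for
our results. We therefore \emph{redefine $f(p^k)=0$ when $p\leq2\ell$ or
$p^k>N^2$.} Now $f$ has finite support, and
$|f(n)|\ll_{H,\epsilon}n^\epsilon$ uniformly in $N$. Indeed
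$|f(n)|\leq n^\epsilon$ if $2\ell\geq H^{1/\epsilon}$, and otherwise $N$ is
bounded in terms of $H$ and $\epsilon$. Partial summation gives
\begin{equation}\label{eq:primes}
\sum_{y<p\leq z}\frac{|f(p)|}p\geq\alpha\log\frac{\log z}{\log y}-O(1)
\qquad(R\leq y\leq z\leq N^2).
\end{equation}
Every admissible $Q$ satisfies
\begin{equation}\label{eq:Q}
\sum_{p\mid Q,\ p>2\ell}\frac1p\leq\frac{\log Q}{2\ell\log\ell}
\ll\frac1{\log\ell},\qquad\text{and so}\qquad
\frac Q{\phi(Q)}\asymp\log\ell .
\end{equation}
With $\Pi=\exp\big(\sum_p|f(p)|/p\big)$, the natural size of our averages is thus
\[
\cE:=\frac{\Pi\log\ell}L\asymp\frac1L\frac Q{\phi(Q)}
\prod_{p\leq N,\ p\nmid Q}\Big(1+\frac{|f(p)|}p\Big).
\]
Errors of size $\cE':=\cE/\log\ell=\Pi/L$ will be acceptable. Note that
$\cE'\geq1/L$.

\begin{lemma}[Shiu {\cite[Theorem 1]{Shiu}}]\label{l:shiu}
Let $u\geq0$ be multiplicative, with $u(p^k)\leq H^k$ and
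$u(n)\ll_\epsilon n^\epsilon$ for all $\epsilon>0$. If $x\geq2$,
$x^{1/2}\leq y\leq x$, $Q\leq y^{1/2}$ and $(b,Q)=1$, then
\[
\sum_{\substack{x-y<n\leq x\\ n\equiv b\ (Q)}}u(n)\ll
\frac y{\phi(Q)\log x}\exp\Big(\sum_{p\leq x}\frac{u(p)}p\Big),
\]
where the constant depends only on the constants in the hypotheses.
\end{lemma}

Put $z_1=N^{1/\ell^2}$ and $z_2=N^{1/\ell}$. Let $f_0$ be the restriction of
$f$ to the integers without prime factors exceeding $z_1$. Let $f_1$ and $f_2$
be its restrictions to the integers $1<n\leq N^2$ composed of primes from
$(z_1,z_2]$ and from $(z_2,N^2]$, respectively. Define
\[
f^\sharp=f_0*f_1*f_2 .
\]
Then $f^\sharp(n)$ equals $f(n)$ or $0$. It equals $f(n)$ if $n\leq N^2$ has a
prime factor in each of the two upper ranges.

\begin{lemma}[Decomposition]\label{l:dec}
Let $Q$ be admissible, $(b,Q)=1$, $z_1\leq x\leq2N^2$ and $x/R\leq y\leq x$.
Write
\[
\Sigma(u)=\frac Qy\sum_{\substack{x-y<n\leq x\\ n\equiv b\ (Q)}}|u(n)| .
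\]
Then $\Sigma(f_1),\Sigma(f_2)\ll\ell^{2H+3}/L$. If $N^{1/2}\leq x\leq N^2$,
then also
\[
\Sigma(f)\ll\cE\qquad\text{and}\qquad\Sigma(f-f^\sharp)\ll\ell^{-\alpha}\cE .
\]
\end{lemma}

\begin{proof}
Each bound is an instance of Lemma \ref{l:shiu}. For the first, restrict $|f|$
to integers free of primes up to $z_1$, and use $\log x\geq L/\ell^2$ and
$\sum_{z_1<p\leq N^2}1/p=2\log\ell+O(1)$. For the second, take $u=|f|$. For the
third, restrict $|f|$ to integers with no prime factor in one of the two upper
ranges. By \eqref{eq:primes} this lowers the sum over primes by at least
$\alpha\log\ell-O(1)$.
\end{proof}

\section{Exceptional characters and the $W$-trick}

The next proposition takes the place of \cite[Proposition 5.1]{M}.

\begin{proposition}[$W$-trick]\label{p:W}
Let $f\in\mathcal M_H$, $D\geq2$ and $\kappa=3(D+2)^{H/\alpha}$. There are a
multiple $\W\leq L^\kappa$ of $W_0$ and a real number $t_0$, $|t_0|\leq R$,
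with the following property. For all $q\leq\W^D$ and all $A$ coprime to $\W$
there is a complex number $c\ll\cE$ such that
\begin{equation}\label{eq:W}
\sum_{\substack{b\bmod q\W\\ b\equiv A\ (\W)}}
\bigg|\sum_{\substack{n\in I\\ n\equiv b\ (q\W)}}
\big(f(n)-cn^{it_0}\big)\bigg|\ll\frac y{\W}\,\cE'
\end{equation}
for every $I=(x-y,x]$ with $N/R\leq x\leq NR$ and $x\W^{-D}\leq y\leq x/2$.
If $f$ is real-valued, one can take $t_0=0$.
\end{proposition}

Call a pair $(\chi,t)$ \emph{exceptional} if $\chi$ is a primitive character of
conductor at most $R$, if $|t|\leq R$, and if
\begin{equation}\label{eq:exc}
\sum_{R<p\leq z_1}\frac{|f(p)|-\Re\big(f(p)\overline\chi(p)p^{-it}\big)}p
\leq\sqrt\ell .
\end{equation}

\begin{lemma}\label{l:exc}
At most $H/\alpha$ characters occur in exceptional pairs. Any two exceptional
pairs $(\chi,t)$ and $(\chi',t')$ satisfy $|t-t'|\leq e^{-\sqrt\ell}$.
\end{lemma}

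\begin{proof}
All sums over primes in this proof run over $R<p\leq z_1$. Let $\chi$ be a
character of modulus at most $R^2$ and let $|u|\leq R^2$. If $\chi$ is
non-principal or $|u|\geq e^{-\sqrt\ell}$, then
\begin{equation}\label{eq:orth}
\Re\sum_p\frac{\chi(p)p^{iu}}p\leq2\sqrt\ell .
\end{equation}
Indeed, primes up to $R^2$ contribute only $O(\log\ell)$ to such sums. So the
left side is $\log|\sum_n\chi(n)n^{-s}|+O(\log\ell)$ with
$s=1+1/\log z_1-iu$, and for principal $\chi$ we may replace the series by
$\zeta(s)$. Partial summation bounds the series by $O(\log R)$ for
non-principal $\chi$, and $\zeta(s)$ by $O(|u|^{-1}+\log R)$.

Write $f(p)=|f(p)|\omega(p)$ with $|\omega(p)|=1$, and consider the seminorm
$\|\psi\|^2=\sum_p|f(p)||\psi(p)|^2/p$. By \eqref{eq:primes},
$\|\omega\|^2\geq(\alpha-o(1))\ell$. Condition \eqref{eq:exc} says that
$\psi(p)=\chi(p)p^{it}$ satisfies $\|\psi-\omega\|^2\leq2\sqrt\ell$.

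Let $J=\lfloor H/\alpha\rfloor+1$. If the first assertion fails, let
$\psi_1,\dots,\psi_J$ come from exceptional pairs with distinct characters. If
the second fails, let $\psi,\psi'$ come from the two offending pairs and put
$\psi_j=\psi\,(\psi'\overline\psi)^j$, so that
$|\psi_j-\psi|\leq j|\psi'-\psi|$. In both cases
$\|\psi_j-\omega\|\ll\ell^{1/4}$, and \eqref{eq:orth} applies to
$\psi_j\overline{\psi_k}$ whenever $j\neq k$. Hence
\[
(J^2\alpha-o(1))\ell\leq\Big\|\sum_{j\leq J}\psi_j\Big\|^2
\leq H\sum_p\frac1p\Big|\sum_{j\leq J}\psi_j(p)\Big|^2\leq(HJ+o(1))\ell ,
\]
which contradicts $J>H/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:W}]
By Lemma \ref{l:exc} we can choose $|t_0|\leq R$ within $e^{-\sqrt\ell}$ of
every exceptional frequency. For real $f$ the exceptional pairs are permuted by
$(\chi,t)\mapsto(\overline\chi,-t)$, so $t_0=0$ will do.

Start with $\W=W_0$. As long as some exceptional conductor $r\leq\W^{D+1}$
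fails to divide $\W$, replace $\W$ by $r\W$. This stops after at most
$H/\alpha$ steps, so $\W\leq L^\kappa$. Given $q\leq\W^D$, put $Q=q\W$. By
construction, \emph{every exceptional conductor that divides $Q$ divides $\W$.}

\smallskip\noindent\emph{Step 1: A smoothed mean.}
Give $\RR\times(\ZZ/Q\ZZ)^*$ the product of Lebesgue measure and the uniform
probability measure. Let $h=\W^{-D-1}$ and $k=h^{-1}\1_{[0,h)}$, and define
\[
\rho_j(v,b)=\phi(Q)\sum_{n\equiv b\ (Q)}\frac{f_j(n)}n\,k(v-\log n)
\qquad(j=0,1,2).
\]
The Fourier transforms and the convolution $\sigma=\rho_0*\rho_1*\rho_2$ are
\[
\widehat\rho_j(t,\chi)=\widehat k(t)\sum_n\frac{f_j(n)\overline\chi(n)}{n^{1+it}},
\qquad
\sigma(v,b)=\phi(Q)\sum_{n\equiv b\ (Q)}\frac{f^\sharp(n)}n\,k^{*3}(v-\log n),
\]
where $|\widehat k(t)|\leq\min(1,2/|ht|)$. The functions $\rho_1,\rho_2$ vanish
unless $\log z_1\leq v\leq2L+h$, and they are $O(\ell^{2H+3}/L)$ by Lemma
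\ref{l:dec}. Therefore
\begin{equation}\label{eq:L2}
\|\rho_1\|_2\,\|\rho_2\|_2\ll\ell^{4H+6}/L .
\end{equation}

Let $b,b_0$ be reduced classes modulo $Q$ that are congruent to $A$ modulo
$\W$, and let $|v-L|\leq2\ell^2$. Fourier inversion gives
\[
\sigma(v,b)-e^{it_0(v-L)}\sigma(L,b_0)
=\frac1{2\pi}\sum_{\chi\bmod Q}\int_\RR
(\lambda\widehat\rho_0\,\widehat\rho_1\,\widehat\rho_2)(t,\chi)\d t ,
\]
where $\lambda(t,\chi)=\chi(b)e^{itv}-\chi(b_0)e^{itL+it_0(v-L)}$. The Euler
product of $f_0$ shows that
\[
\widehat\rho_0(t,\chi)\ll|\widehat k(t)|
\exp\Big(\Re\sum_{p\leq z_1}\frac{f(p)\overline\chi(p)}{p^{1+it}}\Big)\leq\Pi .
\]
We claim that $\lambda\widehat\rho_0\ll\Pi\ell^2e^{-\sqrt\ell}$ everywhere. Let
$\chi^*$ be the primitive character inducing $\chi$. The two agree at primes
$p>R$.
\begin{itemize}
\item If $|t|>R$, then $\widehat k(t)\ll1/L$.
\item If $|t|\leq R$ and $(\chi^*,t)$ is not exceptional, then
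$\widehat\rho_0\ll\Pi e^{-\sqrt\ell}$.
\item If $(\chi^*,t)$ is exceptional, its conductor divides $\W$. Hence
$\chi(b)=\chi(b_0)$ and $|\lambda|\leq|t-t_0||v-L|\leq2\ell^2e^{-\sqrt\ell}$.
\end{itemize}
This proves the claim. Cauchy--Schwarz, Plancherel's theorem and \eqref{eq:L2}
now yield
\begin{equation}\label{eq:sigma}
\sigma(v,b)=e^{it_0(v-L)}\sigma(L,b_0)+O(\cE'/\ell).
\end{equation}
Fix $b_0$ and set $c=\frac Q{\phi(Q)}\sigma(L,b_0)N^{-it_0}$. Since
$k^{*3}\leq h^{-1}\1_{[0,3h)}$, Lemma \ref{l:dec} gives $c\ll\cE$.

\smallskip\noindent\emph{Step 2: Removing the smoothing.}
We have
\[
\frac1{\phi(Q)}\int_I\sigma(\log u,b)\d u
=\sum_{n\equiv b\ (Q)}f^\sharp(n)\int k^{*3}(s)\,e^s\,\1_I(ne^s)\d s .
\]
The inner integral is bounded. It equals $(1+O(h))\1_I(n)$ unless $n$ is within
$3hx$ of an endpoint of $I$, and $hx\leq y/L$. So Lemma \ref{l:dec} and
\eqref{eq:sigma} give
\[
\sum_{\substack{n\in I\\ n\equiv b\ (Q)}}f(n)
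=\frac cQ\int_Iu^{it_0}\d u+O\Big(\frac yQ\,\ell^{-\alpha}\cE\Big).
\]
Moreover $Q^{-1}\int_Iu^{it_0}\d u$ differs by $O(R)$ from the corresponding
sum of $n^{it_0}$. Hence the reduced classes contribute acceptably to
\eqref{eq:W}.

\smallskip\noindent\emph{Step 3: The other classes.}
An integer $n$ in one of these is divisible by a prime $p\mid q$ with
$p\nmid\W$. Write $n=p^jn'$ with $p\nmid n'$. The terms with $p^j>N^{1/4}$
contribute at most $N^{3/4+o(1)}$. For the others we apply Lemma \ref{l:dec} to
$n'$, with modulus $\W$. The sum of $|f(n)|+|c|$ over these terms is then
\[
\ll\frac y{\W}\,\cE\sum_{p\mid q,\ p>2\ell}\ \sum_{j\geq1}\Big(\frac Hp\Big)^j
\ll\frac y{\W}\,\cE'
\]
by \eqref{eq:Q}.
\end{proof}

\section{The non-correlation theorem}

\subsection{Statement}
We use the terminology of \cite[\S\S1--2]{GTorb}. Let $G/\Gamma$ be a
nilmanifold of dimension $m$, with a filtration $G_\bullet$ of degree $d$ and an
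adapted Mal'cev basis $X_1,\dots,X_m$. The basis is \emph{$M$-rational} if its
structure constants are rationals of height at most $M$. It defines a
right-invariant metric on $G$, in which $\exp(sX_j)$ is within $|s|$ of the
identity, and hence a metric on $G/\Gamma$. The norm $\|F\|_\Lip$ is the sum of
$\|F\|_\infty$ and the Lipschitz constant of $F$. By \cite[Lemma 6.7]{GTorb},
the polynomial sequences $g\in\poly(\ZZ,G_\bullet)$, which form a group, are
exactly those of the form
\begin{equation}\label{eq:poly}
g(n)=\exp(P_1(n)X_1)\cdots\exp(P_m(n)X_m),\qquad
P_j\in\RR[n],\quad\deg P_j\leq d_j ,
\end{equation}
where $d_j$ is the largest $k$ with $\exp(X_j)\in G_k$.

\begin{theorem}\label{t:main}
Given $H,d,m\geq1$, there are $D_0=D_0(d,m,H)\geq2$ and $\nu=\nu(d,m)>0$ such
that the following holds. Let $f\in\mathcal M_H$, $E\geq9$ and $D\geq D_0$, and
let $\W$, $t_0$, $\kappa$ be given by Proposition \ref{p:W}. Suppose that
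$0<A<\W$, $(A,\W)=1$, $NL^{-E/2}\ll T\ll N$ and $|t|\leq2L$. Let $G/\Gamma$ be
as above, with an $M_0$-rational basis, let $g\in\poly(\ZZ,G_\bullet)$, and let
$F:G/\Gamma\to\CC$ be Lipschitz. Then
\begin{multline}\label{eq:main}
\frac{\W}T\sum_{n\leq T/\W}
\Big(f(\W n+A)-(\W n+A)^{it}S_{f^{(t)}}(N;\W,A)\Big)F(g(n)\Gamma)\\
\ll\Big(\varphi'+\frac1{\log w(N)}+\frac{M_0}{\log N}\Big)
\frac{\|F\|_\Lip}{\log T}\frac{\W}{\phi(\W)}
\prod_{p\leq N,\ p\nmid\W}\Big(1+\frac{|f(p)|}p\Big)
\end{multline}
in each of the following cases.
\begin{enumerate}
\item[(i)] The number $\varphi'\geq0$ is such that the major arc estimate
\begin{equation}\label{eq:major}
\frac{\W}{|I|}\sum_{\substack{n\in I\\ n\equiv A\ (\W)}}f^{(t)}(n)
-S_{f^{(t)}}(N;\W,A)\ll\varphi'\cE
\end{equation}
holds for all intervals $I\subseteq[1,N]$ of length $|I|>NL^{-E}$.
\item[(ii)] We have $\varphi'=0$, and $t=t_0$ if $|t_0|\leq2L$, while $t=0$
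otherwise.
\item[(iii)] The estimate \eqref{eq:stable} holds at $x=N$ with
$C=2E+\kappa+4$, and $\varphi'=(1+|t-t_0|)\theta$, where
$\theta=\varphi_C(N)+1/\log w(N)$. If $t=0$, one may instead take
$\varphi'=\theta^\nu$.
\end{enumerate}
\end{theorem}

\begin{rems}\label{r:main}
(1) Case (i) gives \cite[Theorem 6.1]{M}, with $\W$ supplied by Proposition
\ref{p:W}. In that theorem $\varphi'$ is defined by \cite[(5.2)]{M}, of which
\eqref{eq:major} is the case $q=1$, and the third error term is
$M_0^{O(1)}(\log\log T)^{-1/(4^{d+1}m)}$. With $D=D_0$ our implied constant
depends only on $d,m,\alpha,H$ and the constants in the hypotheses.

(2) Cases (ii) and (iii) need no major arc hypothesis. They give a saving $o(1)$
for every $f\in\mathcal M_H$ with a suitable $t$. They do so with $t=0$ if
$f\in\mathcal F_H$, and also for every real-valued $f\in\mathcal M_H$.

(3) In \cite[Proposition 5.1, Remarks 5.2]{M} it is stated that one can take
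$\varphi'\ll\theta$. Case (iii) confirms this value in \eqref{eq:main} when
$t-t_0$ is bounded. It cannot hold for every $t$ that Definition \ref{d:F}
allows. For $f=1$, the choice $t_x=\log x$ satisfies \eqref{eq:stable} with
$\varphi_C(x)=1/\log x$, yet for $F=1$ the left side of \eqref{eq:main} tends
to $1$.
\end{rems}

\subsection{Reduction to equidistributed sequences}
The sequence $(g(n)\Gamma)_{n\leq T}$ is \emph{$\delta$-equidistributed} if the
average of every Lipschitz function $F$ along it is within $\delta\|F\|_\Lip$
of $\int F$. It is \emph{totally} $\delta$-equidistributed if the same holds
along each progression in $[1,T]$ with at least $\delta T$ elements. We quote
the factorisation theorem \cite[Theorem 1.19]{GTorb} in the form derived in
\cite[\S2]{GTmob}.

\begin{lemma}[Factorisation, Green--Tao]\label{l:fact}
There is $C_0=C_0(d,m)\geq1$ with the following property. Let $B'\geq1$, let
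$M_1$ be large in terms of $d,m,B'$, and suppose that the basis of $G/\Gamma$ is
$M_1$-rational. Let $g\in\poly(\ZZ,G_\bullet)$, $T\geq1$ and
$\|F\|_\Lip\leq1$. Then there are integers $M$ and $q$ with
$M_1\leq M\leq M_1^{O_{d,m,B'}(1)}$ and $1\leq q\leq M$ such that
\[
F(g(n)\Gamma)=F_P(g_P(n)\Gamma_P)+O(1/M)\qquad(n\in P)
\]
for each set $P\subseteq[1,T]$ of diameter at most $T/M^2$ lying in one class
modulo $q$. Here $G_P/\Gamma_P$ is a nilmanifold of dimension at most $m$ and
degree at most $d$ with an $M^{C_0}$-rational basis, $g_P$ is a polynomial
sequence such that $(g_P(n)\Gamma_P)_{n\leq T}$ is totally
$M^{-B'}$-equidistributed, $\|F_P\|_\infty\leq1$, and
$\|F_P\|_\Lip\leq M^{C_0}$.
\end{lemma}

In the notation of \cite{GTmob}, one writes $g=\varepsilon g'\gamma$, freezes
$\varepsilon(n)$ and $\gamma(n)\Gamma$ on $P$ at $\varepsilon_P$ and
$\gamma_P\Gamma$, and sets $g_P=\gamma_P^{-1}g'\gamma_P$ and
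$F_P(x\Gamma_P)=F(\varepsilon_P\gamma_Px\Gamma)$. The stated bounds are the
Claim at the end of \cite[\S2]{GTmob}.

The equidistributed pieces are handled by the next proposition, which is proved
in Sections \ref{s:products} and \ref{s:proof}.

\begin{proposition}[Equidistributed case]\label{p:equi}
There is $B=B(d,m)\geq1$ such that the following holds for
$1/R\leq\delta\leq1/L$ and $N/R\leq T\leq NR$. Let $G/\Gamma$ have dimension at
most $m$, degree at most $d$ and a $\delta^{-1}$-rational basis. Let $g$ be a
polynomial sequence with $(g(n)\Gamma)_{n\leq T}$ totally
$\delta^B$-equidistributed. Suppose that $\int F=0$, $\|F\|_\infty\leq2$ and
$\|F\|_\Lip\leq\delta^{-1}$. Then, for all $f\in\mathcal M_H$ and all
progressions $P\subseteq[1,T]$,
\[
\sum_{n\in P}f^\sharp(n)F(g(n)\Gamma)\ll\delta TL^{H^2+2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Proposition \ref{p:equi}]
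We may assume that $\|F\|_\Lip=1$. We may also assume that $M_0\leq L$, since
the left side of \eqref{eq:main} is $O(\cE)$ by Lemma \ref{l:dec}. Formula
\eqref{eq:poly} defines $g$ at real arguments, and it shows that
$\tilde g(n)=g((n-A)/\W)$ is again a polynomial sequence. Write
\[
\xi(n)=F(\tilde g(n)\Gamma),\qquad S(x)=S_{f^{(t)}}(x;\W,A),\qquad
\EE_n=\frac{\W}T\sum_{n\leq T,\ n\equiv A\ (\W)} .
\]
Up to two negligible terms, we have to bound
$\EE_n(f(n)-S(N)n^{it})\xi(n)$.

\smallskip\noindent\emph{Step 1: Replacing $f$ by $cn^{it_0}$.}
Let $C_1=C_0+H^2+7$. Apply Lemma \ref{l:fact} to $\tilde g$ with $M_1=\W$ and
$B'=C_1B$. We choose $D_0$ so that $M^2\leq\W^{D_0}$. This choice depends only
on $d$, $m$ and $H$.

Cut $(0,T]$ into $M^2$ equal intervals, and split the class $A$ modulo $\W$
into classes modulo $q\W$. This gives at most $M^3$ progressions $P$. Define
$\xi^*(n)=\int F_P$ for $n\in P$. We apply Proposition \ref{p:equi} to each
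$F_P-\int F_P$, with $\delta=M^{-C_1}$. Together with Lemma \ref{l:dec} and
$M\geq\W\geq L$, this gives
\[
\EE_nf(n)(\xi-\xi^*)(n)\ll\ell^{-\alpha}\cE+\cE/M+\W M^3\delta L^{H^2+2}\ll\cE' .
\]
The function $\xi^*$ does not depend on $f$. So the same argument applies to
$n^{it_0}\in\mathcal M_H$, for which $\cE\asymp1$, and gives
$\EE_nn^{it_0}(\xi-\xi^*)(n)\ll1/\log\ell$.

Now take $c$ from Proposition \ref{p:W}. The function $\xi^*$ is $1$-bounded
and constant on each $P$. Using Lemma \ref{l:dec} on the first interval and
\eqref{eq:W} on all the others, we get $\EE_n(f(n)-cn^{it_0})\xi^*(n)\ll\cE'$.
As $c\ll\cE$, the three bounds combine to give
\begin{equation}\label{eq:model}
\EE_n\big(f(n)-cn^{it_0}\big)\xi(n)\ll\cE' .
\end{equation}
With $\tau=t_0-t$, it remains to show that
\[
\Delta:=\EE_n\big(cn^{i\tau}-S(N)\big)n^{it}\xi(n)\ll\varphi'\cE+\cE' .
\]

\smallskip\noindent\emph{Step 2: The mean value.}
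Let $N/R\leq x\leq N$ and $I_x=(x-x/L^2,x]$. On $I_x$ the function $n^{-it}$
varies by $O(1/L)$, so \eqref{eq:W} implies
\begin{equation}\label{eq:short}
\frac{\W}{|I_x|}\sum_{\substack{n\in I_x\\ n\equiv A\ (\W)}}f^{(t)}(n)
=\frac c{|I_x|}\int_{I_x}u^{i\tau}\d u+O(\cE').
\end{equation}
Let $X=[NL^{-E/2-2},N]$. For $x\in X$ we cover $(0,x]$ by consecutive intervals
of this kind and an initial segment of length $\asymp x/L$, to which Lemma
\ref{l:dec} applies. This yields
\begin{equation}\label{eq:long}
S(x)=\frac cx\int_0^xu^{i\tau}\d u+O(\cE')
=\frac{cx^{i\tau}}{1+i\tau}+O(\cE')\qquad(x\in X).
\end{equation}

We obtain two bounds for $\Delta$. Let
$\Omega=\sup_{x\in X}|cx^{i\tau}-cN^{i\tau}|$. This difference is unchanged by
$x\mapsto N^2/x$, so $cn^{i\tau}=cN^{i\tau}+O(\Omega)$ for all
$T/L\leq n\leq T$, even if $T>N$. Also $S(N)=cN^{i\tau}+O(\Omega+\cE')$ by
\eqref{eq:long}. Hence
\begin{equation}\label{eq:near}
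\Delta\ll\Omega+\cE' .
\end{equation}
If $|t_0|\geq1$, we can instead bound the two terms of $\Delta$ separately, by
Lemma \ref{l:nit} and \eqref{eq:long}. With $\nu\leq1/2$ as in that lemma,
\begin{equation}\label{eq:far}
\Delta\ll\big(|t_0|^{-2\nu}+(1+|\tau|)^{-1}\big)\cE+\cE' .
\end{equation}

\smallskip\noindent\emph{Step 3: The three cases.}
(i) If $|\tau|>3L$, then $|t_0|>L$ and \eqref{eq:far} suffices. Otherwise
$u^{i\tau}$ varies by $O(1/L)$ on $I_x$. For $x\in X$ we have $|I_x|>NL^{-E}$,
because $E\geq9$. Comparing \eqref{eq:short} with \eqref{eq:major} gives
$cx^{i\tau}=S(N)+O(\varphi'\cE+\cE')$ on $X$, and \eqref{eq:near} suffices.

(ii) If $t=t_0$, then $\Omega=0$. Otherwise $|\tau|=|t_0|>2L$ and
\eqref{eq:far} applies.

(iii) By \eqref{eq:stable} and \eqref{eq:long} we have
$\Omega\ll(1+|\tau|)\theta\cE$, which gives the first claim. For the second,
$\tau=t_0$ and we may assume that $\theta\leq1$. Use the first claim if
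$|t_0|\leq\theta^{-1/2}$, and \eqref{eq:far} otherwise.
\end{proof}

\section{Products of dilated nilsequences}\label{s:products}

In this section all implied constants depend only on $d$ and $m$, and
$\|\cdot\|$ is the distance to the nearest integer. We regard a
\emph{horizontal character} as a continuous homomorphism $\eta:G\to\RR$ with
$\eta(\Gamma)\subseteq\ZZ$. In Mal'cev coordinates it is an integer linear
form, and $|\eta|$ is the largest absolute value of a coefficient. We need two
results of Green and Tao.

\begin{lemma}[{\cite[Theorem 2.9]{GTorb}}]\label{l:leibman}
Let $0<\delta<1/2$ and $g\in\poly(\ZZ,G_\bullet)$, and let the basis of
$G/\Gamma$ be $\delta^{-1}$-rational. If $(g(n)\Gamma)_{n\leq Y}$ is not
$\delta$-equidistributed, then there is a horizontal character $\eta$ with
$0<|\eta|\leq\delta^{-O(1)}$ such that
$\eta(g(n))=\sum_{j\leq d}\alpha_j\binom nj$, where
$\|\alpha_j\|\leq\delta^{-O(1)}Y^{-j}$ for $1\leq j\leq d$.
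\end{lemma}

\begin{lemma}[{\cite[Lemma 4.5]{GTorb}}]\label{l:vin}
Let $1\leq k\leq d$, $0<\delta<1/2$ and $0<\epsilon<\delta/2$, and let $Y$
exceed a sufficiently large power of $1/\delta$. If $\beta n^k$ lies, modulo
$1$, in a fixed interval of length $\epsilon$ for at least $\delta Y$ integers
$1\leq n\leq Y$, then $\|a\beta\|\leq\epsilon\delta^{-O(1)}Y^{-k}$ for some
integer $1\leq a\leq\delta^{-O(1)}$.
\end{lemma}

\begin{lemma}\label{l:products}
In the setting of Proposition \ref{p:equi}, let $U,V\geq z_1/2$ be integers
with $\delta T\leq UV\leq T$, and put
\[
K(u,u')=\sum_{\substack{V<v\leq2V\\ uv,\,u'v\in P}}
F(g(uv)\Gamma)\overline{F(g(u'v)\Gamma)} .
\]
If $B$ is large in terms of $d$ and $m$, then $|K(u,u')|\leq\delta^2V$ for all
but at most $\delta^4U^2$ pairs $(u,u')\in(U,2U]^2$.
\end{lemma}

\begin{proof}
Note that $U$ and $V$ exceed every fixed power of $1/\delta$. Suppose that
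$|K(u,u')|>\delta^2V$. The variable $v$ runs over a progression
$\{r+sn:1\leq n\leq Y\}$. We have $\delta^2V/4\leq Y\leq V$, and hence
$s\ll\delta^{-2}$ and $|r|\leq2V$. On the product nilmanifold,
$F\otimes\overline F$ has integral zero and Lipschitz norm at most
$\delta^{-O(1)}$. So the polynomial sequence
\[
n\mapsto\big(g(u(r+sn)),\,g(u'(r+sn))\big)\qquad(n\leq Y)
\]
is not $\delta^{O(1)}$-equidistributed. Lemma \ref{l:leibman} gives horizontal
characters $\eta,\eta'$ of $G$, not both zero and of size at most
$\delta^{-O(1)}$, such that, as polynomials in $v$,
\[
\eta(g(uv))+\eta'(g(u'v))=\sum_{j\leq d}\alpha_j\binom{(v-r)/s}j,\qquad
\|\alpha_j\|\leq\delta^{-O(1)}V^{-j}\quad(j\geq1).
\]
The polynomial $d!s^d\binom{(v-r)/s}j$ has integer coefficients, and that of
$v^k$ is $O(s^dV^{j-k})$. Multiply $\eta$ and $\eta'$ by $d!s^d$, and then write
$\eta(g(n))=\sum_k\beta_kn^k$ and $\eta'(g(n))=\sum_k\beta_k'n^k$. Comparing
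coefficients of $v^k$ gives
\begin{equation}\label{eq:coeff}
\|\beta_ku^k+\beta_k'u'^k\|\leq\delta^{-O(1)}V^{-k}\qquad(1\leq k\leq d).
\end{equation}

Suppose that this happens for more than $\delta^4U^2$ pairs. Then a single
choice of $(\eta,\eta')$ serves for $\delta^{O(1)}U^2$ of them, and by symmetry
we may assume that $\eta\neq0$. For some fixed $u'$, \eqref{eq:coeff} then holds
for $\delta^{O(1)}U$ values of $u$. Apply Lemma \ref{l:vin} for each $k$, and let
$a\leq\delta^{-O(1)}$ be the product of the resulting integers. Since
$UV\geq\delta T$, we find that
\[
\|a\beta_k\|\leq\delta^{-O(1)}T^{-k}\qquad(1\leq k\leq d).
\]
Thus $e(a\eta(g(n)))$ stays within $1/2$ of $e(a\beta_0)$ on an initial
interval of length $\delta^{O(1)}T$. But $x\Gamma\mapsto e(a\eta(x))$ has
integral zero and Lipschitz norm at most $\delta^{-O(1)}$. For large $B$ this
contradicts total $\delta^B$-equidistribution.
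\end{proof}

\section{Proof of Proposition \ref{p:equi}}\label{s:proof}

Write $f^\sharp=a*b$ with $a=f_1$ and $b=f_0*f_2$. Both functions vanish on
$[1,z_1]$ and are bounded by $|f|$, and
\[
\sum_{n\leq x}|f(n)|^2\leq x\prod_{2\ell<p\leq N^2}\Big(1-\frac{H^2}p\Big)^{-1}
\ll xL^{H^2}.
\]
The sum in the proposition splits into $O(L^2)$ dyadic pieces
\[
Z=\sum_{\substack{U<u\leq2U,\ V<v\leq2V\\ uv\in P}}a(u)b(v)F(g(uv)\Gamma),
\qquad U,V\geq z_1/2,\quad UV\leq T .
\]
If $UV<\delta T$, then trivially $Z\ll\delta TL^{H^2}$. Otherwise two
applications of Cauchy--Schwarz, followed by Lemma \ref{l:products}, give
\[
|Z|^2\leq\sum_{v\leq2V}|b(v)|^2\sum_{u\leq2U}|a(u)|^2
\Big(\sum_{U<u,u'\leq2U}|K(u,u')|^2\Big)^{1/2}
\ll UVL^{2H^2}\cdot\delta^2UV .
\]
So again $Z\ll\delta TL^{H^2}$. Summing over the pieces proves the
proposition. \qed

\appendix
\section{The correlation of $n^{it}$ with nilsequences}

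The following lemma is not needed for \eqref{eq:model}. It is used only to
discard the main term when $|t_0|$ is large.

\begin{lemma}\label{l:nit}
Let $s=m(d+1)^2+1$ and $\nu=1/(16s^3)$. Let $\EE_n$ be as in the proof of
Theorem \ref{t:main}. If $g\in\poly(\ZZ,G_\bullet)$, $\|F\|_\Lip\leq1$ and
$1\leq|t|\leq R$, then
\[
\EE_n\,n^{it}F(g(n)\Gamma)\ll_{d,m}|t|^{-2\nu}.
\]
\end{lemma}

\begin{proof}
Let $K=\lfloor|t|^{1/(4s^2)}\rfloor$. We may assume that $K\geq2$.

\smallskip\noindent\emph{Step 1: There are few short nilsequences.}
We construct a set $\mathcal N$ of at most $K^{s-1}$ $1$-bounded sequences such
that, for every $g'\in\poly(\ZZ,G_\bullet)$, the sequence
$(F(g'(k)\Gamma))_{1\leq k\leq K}$ is uniformly within $O(1/K)$ of one of them.

Write $g'$ as in \eqref{eq:poly} and treat $j=1,\dots,m$ in turn. In the basis
$\binom k0,\dots,\binom k{d_j}$, decompose the current $j$-th coordinate as
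$P_j=P^{(1)}+P^{(2)}+P^{(3)}$, with coefficients in $[0,K^{-d-1})$, in
$K^{-d-1}\ZZ\cap[0,1)$ and in $\ZZ$, respectively. Replace $g'$ by the
polynomial sequence
\[
\exp(-P^{(1)}(k)X_j)\,g'(k)\,\exp(-P^{(3)}(k)X_j).
\]
The right factor lies in $\Gamma$, so this moves $g'(k)\Gamma$ by $O(1/K)$ for
$k\leq K$. By nilpotency, $X_j$ is central modulo the ideal spanned by
$X_{j+1},\dots,X_m$. Hence the earlier coordinates are unchanged and the $j$-th
becomes $P^{(2)}$. At the end, $g'$ is determined by at most $m(d+1)$
coefficients with $K^{d+1}$ possible values each. This gives $\mathcal N$.

\smallskip\noindent\emph{Step 2: A high moment.}
Let $\EE_{n,h}$ be the average over $n\equiv A\ (\W)$ in $(T/K,T]$ and over the
multiples $h$ of $\W$ in $(0,T/K^2]$. Shifting $n$ by $kh$, where
$1\leq k\leq K$, and omitting $n\leq T/K$ changes our sum by $O(1/K)$. Step 1,
applied to $k\mapsto g(n+kh)$, therefore bounds the sum by $O(1/K+Z)$, where
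\[
Z=\EE_{n,h}\max_{\zeta\in\mathcal N}
\Big|\frac1K\sum_{k\leq K}(1+kh/n)^{it}\zeta(k)\Big| .
\]
Apply H\"older's inequality, replace the maximum by a sum and expand. This gives
\[
Z^{2s}\leq\frac{K^{s-1}}{K^{2s}}\sum_{k_1,\dots,k_{2s}\leq K}
\big|\EE_{n,h}\,e^{it\Phi(h/n)}\big|,\qquad
\Phi(x)=\sum_{j\leq s}\log\frac{1+k_jx}{1+k_{s+j}x}.
\]
We have $\Phi=0$ for at most $s!K^s$ tuples. For every other tuple,
$\Phi'(x)=P(x)/\prod_{j\leq2s}(1+k_jx)$ with a non-zero $P\in\ZZ[x]$ of degree
less than $2s$.

Fix such a tuple and fix $n$. The average over $h$ equals
$Y^{-1}\int_0^Ye^{it\Phi(x)}\d x+O(N^{-1/2})$, where
$Y=T/(K^2n)\in[K^{-2},K^{-1}]$. Remove the points within $K^{-s-2}$ of a complex
root of $P$. The rest of $[0,Y]$ is a union of $O(1)$ intervals on which $\Phi'$
is monotone and $|\Phi'|\gg K^{-2s(s+2)}$. By the first derivative test, the
average is
\[
\ll K^{-s}+K^{2+2s(s+2)}/|t|\ll K^{-s}.
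\]
Hence $Z^{2s}\ll1/K$, and so $Z\ll|t|^{-1/(8s^3)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} D.~Altman, \emph{On Szemer\'edi's theorem with differences from a
random set}, Acta Arith. \textbf{195} (2020), 97--108.

\bibitem{BGS} A.~Balog, A.~Granville and K.~Soundararajan, \emph{Multiplicative
functions in arithmetic progressions}, Ann. Math. Qu\'e. \textbf{37} (2013),
3--30.

\bibitem{BG} J.~Bri\"et and B.~Green, \emph{Multiple correlation sequences not
approximable by nilsequences}, arXiv:2010.14960.

\bibitem{DD} H.~Daboussi and H.~Delange, \emph{Quelques propri\'et\'es des
fonctions multiplicatives de module au plus \'egal \`a $1$}, C. R. Acad. Sci.
Paris S\'er. A \textbf{278} (1974), 657--660.

\bibitem{F} N.~Frantzikinakis, \emph{Equidistribution of sparse sequences on
nilmanifolds}, J. Anal. Math. \textbf{109} (2009), 353--395.

\bibitem{FH} N.~Frantzikinakis and B.~Host, \emph{Higher order Fourier analysis
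of multiplicative functions and applications}, J. Amer. Math. Soc. \textbf{30}
(2017), 67--157.

\bibitem{GHS} A.~Granville, A.~J.~Harper and K.~Soundararajan, \emph{A new
proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155}
(2019), 126--163.

\bibitem{GTorb} B.~Green and T.~Tao, \emph{The quantitative behaviour of
polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012),
465--540.

\bibitem{GTmob} B.~Green and T.~Tao, \emph{The M\"obius function is strongly
orthogonal to nilsequences}, Ann. of Math. (2) \textbf{175} (2012), 541--566.

\bibitem{HW} X.~He and M.~Wang, \emph{Discorrelation of multiplicative
functions with nilsequences and its application on coefficients of automorphic
$L$-functions}, arXiv:2110.11699.

\bibitem{MR} K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative functions
in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

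\bibitem{MSTT} K.~Matom\"aki, X.~Shao, T.~Tao and J.~Ter\"av\"ainen,
\emph{Higher uniformity of arithmetic functions in short intervals I. All
intervals}, arXiv:2204.03754.

\bibitem{M} L.~Matthiesen, \emph{Generalized Fourier coefficients of
multiplicative functions}, Algebra Number Theory \textbf{12} (2018),
1311--1400; arXiv:1405.1018.

\bibitem{MW} L.~Matthiesen and M.~Wang, \emph{Smooth numbers are orthogonal to
nilsequences}, arXiv:2211.16892.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Exponential sums with
multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{Shiu} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative
functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\end{thebibliography}

\end{document}
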